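\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Hypoelliptic differential operators and $K$-homology]{The $K$-homology Classes of Hypoelliptic Differential Operators on Carnot Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $K$-homology classes of a closed Carnot manifold of step at least two are represented by differential operators that are elliptic in the Heisenberg calculus. Such an operator can have nonzero index if and only if the homogeneous dimension is even, and in that case every integer is the index of a scalar operator. Under a further topological condition all classes occur, including the class of the Dirac operator. We also obtain sub-Laplacians with nonzero index in every step $s\ge 3$, which answers a question of Goffeng and Helffer.
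\end{abstract}

\maketitle

\section{Introduction}

In \cite{vE} van Erp solves the index problem for scalar operators in the extended Heisenberg algebra of a contact manifold. In a footnote he contrasts the two calculi contained in that algebra. Scalar elliptic differential operators have index zero, but a sub-Laplacian perturbed by a multiple of the Reeb field need not. The contrast persists for systems, since on a manifold of odd dimension no elliptic differential operator has nonzero index \cite{AS}.

Index formulas have since been found in much greater generality. Systems on contact manifolds were treated by Baum and van Erp \cite{BvE} and by Gorokhovsky and van Erp \cite{GvE}. For Carnot manifolds there are the theorems of Mohsen \cite{Mo1,Mo2}, Ewert \cite{Ew}, and Goffeng and Kuzmin \cite{GK}. It follows from this work that Heisenberg elliptic {\em pseudodifferential} operators have as rich an index theory as classical ones. The corresponding problem for {\em differential} operators was raised by Goffeng and Helffer \cite{GH}. They ask for differential operators with nontrivial index on Carnot manifolds, and beyond that for analogues of Dirac operators. They ask in particular whether a sub-Laplacian can have nonzero index in step three or more, and they prove that in many cases it cannot. The evident candidate for a Dirac operator, built from the horizontal derivatives, is not hypoelliptic \cite{Ha}. The Dirac operator of \cite{Mo1} is pseudodifferential.

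In this paper we solve the realization problem on every closed Carnot manifold $M$. The answer depends only on the involution $\eps$ of $T^*M$ that acts by $(-1)^j$ on the layer of weight $j$. A class in $K_0(M)\cong K^0(T^*M)$ is represented by a Heisenberg elliptic differential operator if and only if it lifts to an $\eps$-equivariant class whose restriction to the zero section carries the trivial action. There is a similar criterion for self-adjoint operators and $K_1(M)$. The order of such an operator is always even, and any even order that is at least the step of $M$ can be prescribed. This is Theorem \ref{main}.

It follows that nonzero indices occur exactly when the homogeneous dimension $Q$ is even. A contact manifold has $Q=\dim M+1$, which accounts for the contrast above. If moreover the odd layers form an orientable bundle and the even layers admit a nowhere zero section, then every class is realized, and in particular the fundamental class of any spin$^c$ structure. One consequence is that the whole $K$-homology of any closed oriented manifold of odd dimension at least three is represented by hypoelliptic differential operators of order two.

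We then consider two special kinds of operators. If $Q$ is even, every integer is the index of a {\em scalar} differential operator (Theorem \ref{scalar}). In every step $s\ge3$ there is a nilmanifold with a sub-Laplacian of nonzero index (Theorem \ref{sublap}).

For elliptic operators, results of this kind rest on the approximation of even functions on a sphere by polynomials. Our main step is a noncommutative substitute, Theorem \ref{generation}: the differential symbols of a single order, suitably normalized, generate the $C^*$-algebra of all $\eps$-invariant symbols. Products of generators are then removed by the linearization trick of Higman \cite{Hi} and Atiyah--Bott \cite{AB}. The parity obstruction is modeled on that of Atiyah and Singer \cite{AS}. The symmetry of differential symbols under $\eps$ was used by Dave and Haller \cite{DH2} to study heat coefficients. For scalar operators we reduce the problem to the ideal of Hermite operators, as is done for a different purpose in \cite{vE}.

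\section{The Heisenberg calculus of a Carnot manifold}\label{sec:calculus}

This section collects the facts that we need about the calculus of \cite{vEY,DH1}.

Throughout, $M$ is a closed connected manifold with a subbundle $H\subset TM$. We assume that $H^1=H$ and $H^{j+1}=H^j+[H,H^j]$ are subbundles, and that $H^{s-1}\ne H^s=TM$ for some $s\ge2$. We call $M$ a {\em Carnot manifold} of step $s$. The fibers of
\[ \fg=\fg_1\oplus\dots\oplus\fg_s,\qquad \fg_j=H^j/H^{j-1},\]
are graded Lie algebras generated in degree one. They need not be isomorphic to each other. We write $G$ for the bundle of simply connected groups, and $\UU_m$ for the part of degree $m$ of the complex enveloping algebra. A splitting identifies $\fg^*$ with $T^*M$. The {\em homogeneous dimension} is $Q=\sum j\operatorname{rank}\fg_j$.

Let $r$ be the least integer such that every fiber of $\fg$ is the quotient of the free Lie algebra on its first layer by homogeneous relations of degree at most $r$. We always have $r\le s+1$.

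For real $t\neq0$ the dilation $\delta_t$ is the automorphism that multiplies $\fg_j$ by $t^j$. We put
\[ \eps=\delta_{-1},\qquad \Gamma=\{1,\eps\},\]
and we denote the $+1$ and $-1$ eigenbundles of $\eps$ by $\fg_{ev}$ and $\fg_{odd}$. The rank of $\fg_{odd}$ has the parity of $Q$, and $\fg_{ev}\ne0$.

A principal symbol of order $m$ between Hermitian bundles $E$ and $F$ is a smooth family of convolution kernels on the groups $G_x$, homogeneous modulo smooth kernels. By the Fourier transform in exponential coordinates, we regard it as a smooth section of $\operatorname{Hom}(E,F)$ over $\fg^*\setminus0$ that is homogeneous of degree $m$ for the positive dilations. In this description only the product of symbols depends on the Lie bracket. The symbols of differential operators are the polynomial ones, that is, the sections of $\UU_m\otimes\operatorname{Hom}(E,F)$. We call them {\em differential symbols}. They satisfy $\eps(p)=(-1)^mp$.

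Symbols make sense for any graded vector bundle with a smooth family of graded Lie brackets. Facts (A) and (B) below hold in that generality. The letters $\pi,\pi'$ always denote nontrivial irreducible unitary representations of groups $G_x$.

\vskip 4pt
(A) A symbol $a$ of order $m$ defines continuous operators $\pi(a)$ on the smooth vectors $\HH^\infty_\pi$ and on the distribution vectors $\HH_\pi^{-\infty}$. This is compatible with products and adjoints, and $(\pi\circ\delta_t)(a)=t^m\pi(a)$ for $t>0$. The operators $\pi(a)$ determine $a$. If $m=0$ they are bounded, uniformly in $\pi$ and locally uniformly in $x$.

(B) A symbol $a$ is invertible if and only if all $\pi(a)$ and $\pi(a^*)$ are injective on smooth vectors. See \cite{CGGP,DH1} and the appendix of \cite{Mo1}. An operator with invertible symbol is called {\em Heisenberg elliptic}. It is hypoelliptic and Fredholm.

(C) Let $S$ be the completion of the scalar symbols of order zero on $M$ in the norm $\sup_\pi\|\pi(a)\|$. This $C^*$-algebra is of type I, and its irreducible representations are the maps $a\mapsto\pi(a)$ \cite{FF,Ew,Cr}. We write $S(E,F)$ for the version with bundles, and $S^\Gamma$ for the subalgebra fixed by $\eps$.

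(D) Choose sections $X_1,\dots,X_\nu$ that span $H$, and put $\Delta=-\sum X_i^2$. Each $\pi(\Delta)$ has an orthonormal basis of smooth eigenvectors with positive eigenvalues, and its powers define $\HH_\pi^\infty$ with its topology \cite{HJL,FR}. The positive powers $\Lambda^u=\Delta^{u/2}$, $u\in\RR$, form a continuous family of invertible symbols of order $u$ \cite[Theorem 2]{DH2}. They are fixed by $\eps$ because $\Delta$ is.

\section{The realization problem for differential operators}

An invertible symbol $a$ of order zero lifts to a multiplier that is invertible modulo $C^*(G)$. It therefore has a class $[a]\in K_0(C^*(G))$. If $a$ is self-adjoint, it has a class in $K_1(C^*(G))$. Over a noncompact base we only use $K_0$, and only symbols that tend to the identity at infinity.

Let $\mathcal A$ be the $C^*$-algebra of the bundle of groups with the brackets $t[\,\cdot\,,\cdot\,]$, $0\le t\le1$. Evaluation at $0$ maps $\mathcal A$ onto $C_0(\fg^*)$, and its kernel is a cone. The Connes--Thom map
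\[ \psi=({\rm ev}_1)_*({\rm ev}_0)_*^{-1}\;\colon\;K^j(\fg^*)\to K_j(C^*(G))\]
is an isomorphism \cite{Ni,Mo1}. We put $\kappa(a)=\psi^{-1}[a]$. This class is additive and vanishes on bundle isomorphisms. It is defined for all invertible elements of $S(E,F)$, and it is invariant under homotopy (through self-adjoint elements if $j=1$).

For a Heisenberg elliptic operator $P$ of order $m$ on $M$ with symbol $p$, let
\[ \kappa(P)=\kappa(\Lambda^{-u}p\,\Lambda^{u-m})\in K^0(T^*M).\]
This does not depend on $u$. If $P$ is self-adjoint, the choice $u=m/2$ gives a class $\kappa(P)\in K^1(T^*M)$. The index theorem of \cite{BvE,Mo1,Ew,GK} says that $\kappa(P)$ is the Poincar\'e dual of $[P]\in K_j(M)$. In particular, the index of $P$ is the Atiyah--Singer topological index of its class in $K^0(T^*M)$. Our problem is to find all classes $\kappa(P)$ for which $P$ is differential.

We need two properties of $\kappa$. The first is a form of the openness of the Rockland condition. It is applied to deformations of the bracket in a similar way in \cite{Mo1}.

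\begin{lemma}\label{stability}
Let $\fg^t$ be a graded vector bundle with a bracket that depends smoothly on a real parameter $t$. Let $a_t$ be a smooth family of symbols of order zero, equal to the identity outside a fixed compact subset of the base. If $a_0$ is invertible for $\fg^0$, then for small $t$ the symbol $a_t$ is invertible for $\fg^t$, and $\kappa(a_t)=\kappa(a_0)$.
\end{lemma}

\begin{proof}
Let $b$ be the inverse of $a_0$. With products taken for $\fg^t$, the smooth families $a_tb-1$ and $ba_t-1$ vanish at $t=0$. Each is therefore $t$ times a smooth family, and has norm $O(t)$ by (A). So $a_t$ is invertible for $|t|\le t_0$. The whole family has a class $\kappa$ in $K^j(\fg^*\times[-t_0,t_0])$, and the restrictions of that class are the $\kappa(a_t)$.
\end{proof}

\begin{corollary}\label{quantize}
Let $a$ be a symbol of order zero that is pointwise invertible on $\fg^*\setminus0$ and equal to the identity outside a compact subset of the base. For small $t>0$ the symbol $a(t\xi)$ is invertible in the Heisenberg calculus, and its class $\kappa$ is the usual topological class of $a$.
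\end{corollary}

\begin{proof}
Apply Lemma \ref{stability} to the constant family $a$ and the brackets $t[\,\cdot\,,\cdot\,]$. Scalar multiplication by $t$ is a graded isomorphism $\fg^t\to\fg$. It carries $a$ to $a(t\xi)$, and it acts trivially on $K^j(\fg^*)$.
\end{proof}

Passing from $a$ to $a(t\xi)$ preserves self-adjointness and $\Gamma$-equivariance. The second property concerns equivariant symbols. The group $\Gamma$ acts trivially on $M$, and $i\colon M\to T^*M$ denotes the zero section.

\begin{lemma}\label{equivariant}
Let $E,F$ be $\Gamma$-bundles on $M$, and let $a\in S(E,F)$ be invertible and equivariant. Then $\kappa(a)$ lifts to a class $\alpha\in K^0_\Gamma(T^*M)$ with $i^*\alpha=[E]-[F]$. If $E=F$ and $a$ is self-adjoint, then its class in $K^1(T^*M)$ lifts to $\alpha\in K^1_\Gamma(T^*M)$ with $i^*\alpha=0$.
\end{lemma}

\begin{proof}
The definition of $\psi$ makes sense in $\Gamma$-equivariant $K$-theory. To see that it is still an isomorphism we must show that $K^\Gamma_*(J)=0$, where $J=\ker{\rm ev}_1$.

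Fix $x\in M$. Choose a flag of graded ideals in $\fg_x$ with one-dimensional quotients. It exhibits the fiber $J_x$ as an iterated crossed product of $C_0[0,1)$ by copies of $\RR$, on each of which $\Gamma$ acts by $\pm1$. Suppose that $\RR\rtimes\Gamma$ acts on an algebra $D$ with $K_*(D)=K_*^\Gamma(D)=0$. Then $D\rtimes\RR$ has the same two properties. Indeed, a crossed product by a second countable amenable group has trivial $K$-theory as soon as the crossed products by all its compact subgroups do \cite{HK,CEO}, and a nontrivial compact subgroup of $\RR\rtimes\Gamma$ is conjugate to $\Gamma$. By induction $K^\Gamma_*(J_x)=0$.

We now show that $K_*^\Gamma(J|_Y)=0$ for every compact polyhedron $Y\subset M$, by induction on $\dim Y$. By continuity of $K$-theory, a given class vanishes near each point of $Y$. It therefore vanishes on each simplex of a fine triangulation. By the induction hypothesis, restriction to the disjoint union of the top simplices is an isomorphism. So the class is zero.

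Averaging a lift of $a$ over $\Gamma$ gives a class $[a]\in K^\Gamma_j(C^*(G))$, and we let $\alpha=\psi^{-1}[a]$. The trivial representations define a homomorphism $\mathcal A\to C(M\times[0,1])$, which at $t=0$ is restriction to the zero section. Hence $i^*\alpha$ is the image of $[a]$ under $C^*(G)\to C(M)$. This image is a Kasparov cycle on a finitely generated module. Its class is $[E]-[F]$ if $j=0$, and zero if $j=1$.
\end{proof}

\section{A Stone--Weierstrass theorem for even symbols}

A bounded operator $V\colon\HH_\pi\to\HH_{\pi'}$ is said to {\em intertwine} a subset $B\subset S$ if $V\pi(b)=\pi'(b)V$ for all $b\in B$.

\begin{lemma}\label{rich}
Let $B\subset B'$ be unital $C^*$-subalgebras of $S$. If, for all $\pi$ and $\pi'$, every operator that intertwines $B$ also intertwines $B'$, then $B=B'$.
\end{lemma}

\begin{proof}
Let $\rho,\rho'$ be irreducible representations of $B'$. By (C) and \cite[2.10.2]{Di} they are subrepresentations of the restrictions to $B'$ of some $\pi,\pi'$. An intertwiner of $\rho|_B$ with $\rho'|_B$, extended by zero, intertwines $B$ and hence $B'$. Thus irreducible representations of $B'$ stay irreducible on $B$, and inequivalent ones stay inequivalent. The algebra $B'$ is of type I, being a subalgebra of $S$. The Stone--Weierstrass theorem for type I algebras \cite[11.1.6]{Di} says that these conditions force $B=B'$.
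\end{proof}

A linear map $T\colon\HH^\infty_\pi\to\HH^{-\infty}_{\pi'}$ is called continuous if the form $\langle Tv,v'\rangle$ is continuous on $\HH_\pi^\infty\times\HH_{\pi'}^\infty$. In formulas involving such a map we omit $\pi$ on its right and $\pi'$ on its left.

\begin{lemma}\label{schur}
Let $\pi,\pi'$ be representations of the same group $G_x$. Suppose that $T\ne0$ is continuous, that $t\in\CC$, and that $TX=tXT$ for all $X\in\fg_{1,x}$. Then $t$ is real and nonzero, and $T$ is a multiple of a unitary equivalence from $\pi$ to $\pi'\circ\delta_t$.
\end{lemma}

\begin{proof}
We have $T\Delta=t^2\Delta T$. By (D) there are eigenvectors $v$ of $\pi(\Delta)$ and $v'$ of $\pi'(\Delta)$ with $\langle Tv,v'\rangle\ne0$. So $t^2$ is the ratio of two positive eigenvalues. Replacing $\pi'$ by $\pi'\circ\delta_t$, we may assume that $t=1$. The continuous map $T$ loses only finitely many derivatives, and it commutes with $\Delta$. It therefore maps $\HH_\pi^\infty$ continuously to $\HH_{\pi'}^\infty$. Its formal adjoint also preserves smooth vectors, so $T$ is closable. It intertwines the Lie algebra, and differentiation of $\pi'(\exp(-uX))\,T\,\pi(\exp uX)v$ shows that it intertwines the group. Schur's lemma now applies to the closure of $T$.
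\end{proof}

\begin{theorem}\label{generation}
Let $m=2k$ be a positive even integer with $m\ge r-1$. The symbols $\Lambda^{-k}p\,\Lambda^{-k}$, where $p$ is a scalar differential symbol of order $m$, generate $S^\Gamma$ as a $C^*$-algebra.
\end{theorem}

\begin{proof}
These symbols form a self-adjoint subspace of $S^\Gamma$ that contains $C^\infty(M)$. Let $V\colon\HH_\pi\to\HH_{\pi'}$ be a nonzero operator that intertwines it. By Lemma \ref{rich} it suffices to show that $V$ intertwines $S^\Gamma$. Since $V$ intertwines $C^\infty(M)$, the two representations lie over the same point of $M$, which we drop from the notation.

Let $d$ be maximal such that $\fg_d$ acts nontrivially in $\pi$ or in $\pi'$. Then $\fg_d$ acts by scalars in both. Passing to $V^*$ if necessary, we find $z\in\fg_d$ with
\[ \pi(z)=\lambda,\qquad \pi'(z)=\lambda'\ne0.\]
Define continuous maps $\HH_\pi^\infty\to\HH_{\pi'}^{-\infty}$ by
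\[ A_0=\Lambda^{-k}V\Lambda^k,\qquad C=\Lambda^kV\Lambda^{-k}.\]
The hypothesis on $V$ says that $pA_0=Cp$ for $p\in\UU_m$. We claim that there are continuous maps $A_1,A_2,\dots$ such that, for all $j\ge0$,
\begin{align}
pA_j&=Cp &&(p\in\UU_{m+j}),\label{eq:one}\\
XA_{j+1}&=A_jX &&(X\in\fg_1).\label{eq:two}
\end{align}

Suppose that $A_j$ is given and satisfies \eqref{eq:one}. Let $e_i$ be a basis of $\fg_1$, and let $\UU_+=\sum\UU e_i$ be the augmentation ideal. For $v\in\HH_\pi^\infty$ we want to define a map of left $\UU$-modules
\[ f\colon\UU_+\to\HH_{\pi'}^{-\infty},\qquad f\Big(\sum p_ie_i\Big)=\sum p_iA_je_iv.\]
Write each defining relation of $\fg$ in the tensor algebra as $\sum\rho_ie_i$. The resulting tuples $(\rho_i)$ generate the left $\UU$-module of all relations $\sum p_ie_i=0$. To see this, lift such a relation to the tensor algebra and expand it in terms $b\,(\sum\rho_ie_i)\,b'$ with $b,b'$ homogeneous. A term with $\deg b'>0$ contributes zero to each $p_i\in\UU$.

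So $f$ is well defined if $y=\sum\rho_iA_je_iv$ vanishes for each defining relation. The $\rho_i$ have a common degree $l\le r-1\le m$. For $p\in\UU_{m+j-l}$, equation \eqref{eq:one} gives
\[ py=C\,p\sum\rho_ie_iv=0.\]
As $\UU$ is generated in degree one, $y$ is killed by all elements of large degree. In particular it is killed by a power of $z$. Since $\lambda'\neq0$, we get $y=0$.

Now put $A_{j+1}v=f(z)/\lambda'$. If $z=\sum z_ie_i$ then $\lambda'A_{j+1}=\sum z_iA_je_i$, so this map is continuous. The module map $f_1(p)=f(p)-pA_{j+1}v$ vanishes on $z$. For $Y\in\fg$ it follows that
\[ f_1([z,Y])=zf_1(Y)-Yf_1(z)=\lambda'f_1(Y).\]
Because ${\rm ad}\,z$ is nilpotent, $f_1$ vanishes on $\fg$. On $\fg_1$ this is \eqref{eq:two}. Equation \eqref{eq:one} for $j+1$ follows, since $\UU_{m+j+1}=\UU_{m+j}\,\fg_1$. This proves the claim.

Applying \eqref{eq:two} $d$ times we obtain $zA_{j+d}=A_jz$, that is,
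\[ \lambda'A_{j+d}=\lambda A_j.\]
If $\lambda=0$, then \eqref{eq:one} shows that $Cp=0$ for all $p$ of large degree. But some homogeneous element of $\fg$ acts in $\pi$ as a nonzero scalar. This would give $C=0$ and hence $V=0$. So $\lambda\ne0$. For each of the $d$ complex numbers $t$ with $t^d=\lambda/\lambda'$, the sequence $t^{-j}A_j$ has period $d$. Put
\[ T_t=\frac1d\sum_{j=0}^{d-1}t^{-j}A_j.\]
Then $A_0=\sum_tT_t$, and \eqref{eq:two} gives $T_tX=tXT_t$ for $X\in\fg_1$. By Lemma \ref{schur}, each nonzero $T_t$ has $t$ real and intertwines $\pi$ with $\pi'\circ\delta_t$. The representations $\pi'\circ\delta_t$ and $\pi'$ agree on $S^\Gamma$ for either sign of $t$, so $T_t$ intertwines $S^\Gamma$. Finally $T_t\Lambda^k=|t|^k\Lambda^kT_t$, and therefore
\[ V=\Lambda^kA_0\Lambda^{-k}=\sum_t|t|^{-k}\,T_t\]
intertwines $S^\Gamma$.
\end{proof}

A product of generators is in general not a differential symbol divided by powers of $\Lambda$. The next lemma removes products by enlarging the bundles. For a subspace $\LL\subset S$ we write $\LL(E,F)$ for the span of the products of elements of $\LL$ with smooth bundle maps $E\to F$.

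\begin{lemma}\label{linear}
Let $\LL\subset S$ be a self-adjoint $C^\infty(M)$-submodule that contains $1$, and let $B$ be the $C^*$-algebra it generates. Let $a$ be an invertible symbol in the closure of $B(E,F)$. Then there are a bundle $E'$ and an invertible $b\in\LL(E\oplus E',F\oplus E')$ with $\kappa(b)=\kappa(a)$. The same holds for self-adjoint symbols and their classes in $K^1$.
\end{lemma}

\begin{proof}
After a small perturbation, $a$ is a finite sum of products of elements of $\LL$ with smooth bundle maps as coefficients. Inserting factors $1$, we can write it as a single product of rectangular matrices,
\[ a=a_l\cdots a_1,\qquad a_j\in\LL(E_{j-1},E_j),\qquad E_0=E,\quad E_l=F,\quad l\ge2.\]
Let $E'=E_1\oplus\dots\oplus E_{l-1}$, and regard $u=a_1$ and $v=a_l$ as maps $E\to E'$ and $E'\to F$. Let $D$ be the unipotent matrix on $E'$ with entries $-a_2,\dots,-a_{l-1}$ directly below the diagonal. Then $a=vD^{-1}u$, and
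\[ b=\begin{pmatrix}0&-v\\u&D\end{pmatrix}
=\begin{pmatrix}1&-vD^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}a&0\\0&D\end{pmatrix}
\begin{pmatrix}1&0\\D^{-1}u&1\end{pmatrix}\]
has its entries in $\LL$. It is invertible and homotopic to $a\oplus1$.

In the self-adjoint case we arrange in the same way that $a=vD^{-1}u+(vD^{-1}u)^*$, and we take
\[ b=\begin{pmatrix}0&u^*&v\\u&0&-D\\v^*&-D^*&0\end{pmatrix}.\]
The lower right $2\times2$ block $\Omega$ is invertible, and its Schur complement is $a$. So $b=g(a\oplus\Omega)g^*$ with $g$ unipotent. Deforming $g$ and $D$ to $1$ shows that $\kappa(b)=\kappa(a)$.
\end{proof}

\section{The realization theorem}

Let $\chi$ be the sign character of $\Gamma$, so that $K^0_\Gamma(M)=K^0(M)\oplus\chi K^0(M)$. We define subgroups $\mathcal D^j\subset K^j(T^*M)$ as images under the map that forgets the action:
\begin{align*}
\mathcal D^0&=\text{image of }\{\alpha\in K^0_\Gamma(T^*M)\mid i^*\alpha\in K^0(M)\},\\
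\mathcal D^1&=\text{image of }\{\alpha\in K^1_\Gamma(T^*M)\mid i^*\alpha=0\}.
\end{align*}
They depend only on the vector bundles $\fg_{ev}$ and $\fg_{odd}$, and not on the Lie brackets.

\begin{theorem}\label{main}
Let $M$ be a closed Carnot manifold of step $s\ge2$.
\begin{enumerate}
\item A Heisenberg elliptic differential operator $P$ between nonzero bundles has even order, and $\kappa(P)\in\mathcal D^0$. If $P$ is self-adjoint, its class in $K^1(T^*M)$ lies in $\mathcal D^1$.
\item Let $m$ be a positive even integer with $m\ge r-1$, for instance any even $m\ge s$. Every element of $\mathcal D^0$ is the class of a Heisenberg elliptic differential operator of order $m$. Every element of $\mathcal D^1$ is the class of a self-adjoint one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $P$ have order $m$ and symbol $p$. The symbol $\Lambda^{-m/2}p\,\Lambda^{-m/2}$ is equivariant if $\Gamma$ acts trivially on $E$ and by $\chi^m$ on $F$. Lemma \ref{equivariant} gives a lift $\alpha$ of $\kappa(P)$ with $i^*\alpha=[E]-\chi^m[F]$. The restriction of $i^*\alpha$ to a point $x$ is zero, because the origin of $T_x^*M$ can be moved to infinity through the fixed subspace $\fg_{2,x}^*$. Thus $\operatorname{rank}E=\chi^m\operatorname{rank}F$ in the representation ring. So $m$ is even and $\kappa(P)\in\mathcal D^0$. The self-adjoint case now follows from Lemma \ref{equivariant} as well.

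(2) A class $\alpha\in K^0_\Gamma(T^*M)$ is given by $\Gamma$-bundles $E,F$ on $M$ and a smooth equivariant isomorphism between their pullbacks to the cosphere bundle. We extend this isomorphism by homogeneity and apply Corollary \ref{quantize}. The result is an invertible equivariant $a\in S(E,F)$ such that $\kappa(a)$ is the image of $\alpha$. Write $E_\pm$ and $F_\pm$ for the eigenbundles of $\eps$. If $i^*\alpha\in K^0(M)$, then after stabilization we may assume $E_-=F_-$.

If instead $\alpha\in K^1_\Gamma(T^*M)$ and $i^*\alpha=0$, then $\alpha$ is the boundary of the class of a $\Gamma$-bundle on the cosphere bundle. It is therefore given by an equivariant self-adjoint involution. Corollary \ref{quantize} produces a symbol $a$ as before, now self-adjoint and with $E=F$.

In both cases we remove the action on $E_-$ by means of the Riesz transforms. The column $R=(X_i\Lambda^{-1})_{i=1}^\nu$ satisfies $R^*R=1$ and $\eps(R)=-R$. Regard it as a symbol from $E_-$ to $E_-^{\,\nu}$, and put
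\[ a'=(1\oplus R)\,a\,(1\oplus R^*)+\big(0\oplus(1-RR^*)\big)\;\in\;S(E_+\oplus E_-^{\,\nu},\,F_+\oplus E_-^{\,\nu}).\]
This symbol is invariant for the {\em trivial} action on the bundles. The matrix
\[ w=\begin{pmatrix}0&R^*\\R&1-RR^*\end{pmatrix}\]
is a self-adjoint unitary on $E_-\oplus E_-^{\,\nu}$, and so it is connected to $1$ through unitaries. Up to the order of the summands, conjugation by $1\oplus w$ carries $a\oplus1_{E_-^{\nu}}$ to $a'\oplus1_{E_-}$. Hence $a'$ is invertible and $\kappa(a')=\kappa(a)$.

Let $m=2k$, and let $\LL$ be the space of generators in Theorem \ref{generation}. By that theorem Lemma \ref{linear} applies to $a'$. It gives an invertible symbol $b=\Lambda^{-k}p\,\Lambda^{-k}$ with $\kappa(b)=\kappa(a)$, where $p$ is a differential symbol of order $m$. By (B), any differential operator with symbol $p$ is Heisenberg elliptic. If $j=1$ then $p$ is self-adjoint, and the operator can be chosen self-adjoint.
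\end{proof}

The first assertion of the theorem is an equivariant refinement of Mohsen's $K$-theoretic obstruction for the horizontal Dirac operator \cite{Mo1}. It excludes all systems of first order. Order two is thus the least possible positive order, and it suffices whenever $r\le3$.

\begin{corollary}\label{parity}
If $Q$ is odd, then $\mathcal D^0$ and $\mathcal D^1$ are finite, and every Heisenberg elliptic differential operator has index zero. If $Q$ is even, then $\mathcal D^j$ has finite index in $K^j(T^*M)$, and every integer is the index of a Heisenberg elliptic differential operator.
\end{corollary}

\begin{proof}
By the Thom isomorphism with twisted coefficients, $\eps$ acts on $H^*_c(T^*M;\QQ)$ as $(-1)^Q$. The elements of $\mathcal D^j$ are fixed by $\eps$, so they are torsion if $Q$ is odd. The groups $K^j(T^*M)$ are finitely generated, and the first statement follows.

Let $Q$ be even. Then pullback from $K^j(T^*M/\Gamma)$ to $K^j(T^*M)$ is rationally onto. A class pulled back from the quotient has an equivariant lift with trivial action along the zero section. For $j=0$ it therefore lies in $\mathcal D^0$. For $j=1$ a nonzero multiple of it lies in $\mathcal D^1$, because $i^*$ vanishes on rational cohomology of odd degree. Indeed, $i^*$ is multiplication by the Euler class. It can be nonzero only in degree $\dim M$, and only if that degree is even.

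Finally let $O\subset M$ be an open ball. Since $Q$ is even, $T^*O$ is equivariantly diffeomorphic to a complex representation of $\Gamma$. So the generator of $K^0(T^*O)$, which has index $\pm1$, lifts to $K^0_\Gamma(T^*O)$. The lift restricts to zero on the zero section, because $\fg_2^*$ has a nowhere zero section over $O$. Hence $\mathcal D^0$ contains a class of index $1$.
\end{proof}

\begin{corollary}\label{dirac}
Suppose that $\fg_{odd}$ is orientable of even rank and that $\fg_{ev}$ has a nowhere zero section. Then every class in $K_0(M)$ or $K_1(M)$ is represented by a Heisenberg elliptic differential operator, of any positive even order $m\ge r-1$. In particular this holds for the class of the Dirac operator of any spin$^c$ structure.
\end{corollary}

\begin{proof}
Large multiples of the section move the zero section equivariantly out of any compact set, so $i^*=0$. It remains to show that $K^j_\Gamma(T^*M)\to K^j(T^*M)$ is onto. Kasparov's equivariant Thom isomorphism \cite{Ka} replaces $C_0(T^*M)$ by the graded algebra $C_0(\fg_{ev}^*,{\rm Cliff}(\fg_{odd}))$. On this algebra $\eps$ is conjugation by the normalized volume element of $\fg_{odd}$, which is even and has square $1$. The action is therefore Morita equivalent to the trivial one, through a bimodule that becomes the identity bimodule when the action is forgotten. For a trivial action the forgetful map is onto.
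\end{proof}

The hypotheses hold for co-oriented contact manifolds, for oriented distributions with growth vector $(2,3,5)$, and for all Carnot nilmanifolds with even $Q$.

\begin{corollary}
On a closed oriented manifold of odd dimension $n\ge3$, every $K$-homology class is represented by a hypoelliptic differential operator of order two.
\end{corollary}

\begin{proof}
There is a $1$-form $\theta$ with $\theta\wedge d\theta$ nowhere zero. For $n=3$ this is Martinet's theorem \cite{Ma}. For $n\ge5$ a generic nowhere zero form will do, since the condition $\theta\wedge d\theta=0$ has codimension $\binom{n-1}2>n$ in the space of $1$-jets. Apply Corollary \ref{dirac} to $H=\ker\theta$, for which $s=2$ and $r\le3$.
\end{proof}

\section{Scalar operators and the Hermite ideal}

Lemma \ref{linear} raises the rank of the bundles, so it cannot produce scalar operators. For these we contract the osculating algebra to the product of a Heisenberg algebra and an abelian one. There the Hermite functions take over the role of the vector bundle.

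Let $O\subset M$ be an open set on which there are sections $X,Y$ of $H$ such that $Z=[X,Y]\in\fg_2$ is nowhere zero. Every point has such a neighborhood. Choose a graded complement $\fa$ of the span of $X,Y,Z$ in $\fg|_O$. Let $\phi_t$ multiply $X$ and $Y$ by $t^2$, the bundle $\fa$ by $t^3$, and $Z$ by $t^4$. The bracket
\[ [\,\cdot\,,\cdot\,]_t=\phi_t^{-1}[\phi_t\,\cdot\,,\phi_t\,\cdot\,]\]
is polynomial in $t$, and defines a family $\fg^t$. We have $[X,Y]_t=Z$, and all other brackets of basis vectors vanish at $t=0$. So $\fg^0$ is the direct sum of the three-dimensional Heisenberg algebra and the abelian algebra $\fa$.

Choose finitely many sections $W_i$ that span $\fa$, homogeneous of degrees $w_i$. With $N=s!$ we put
\[ y_i=-\sqrt{-1}\,W_i,\qquad \zeta=-\sqrt{-1}\,Z,\qquad h=-X^2-Y^2,\qquad q_t=h^N+\sum y_i^{2N/w_i}.\]
Here $q_t$ is computed in the enveloping algebra of $\fg^t$. Its terms are nonnegative, and a smooth vector in its kernel is killed by $X$, $Y$ and $\fa$. So $q_t$ is an invertible symbol of order $2N$ for every $t$. We write $q=q_0$.

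For $\eta\in\fa^*$ let $\pi_\eta$ be the representation of $\fg^0$ on $L^2(\RR)$ in which $\zeta=1$ and $y_i=\eta(W_i)$. The operator $\pi_\eta(a)$ is the Weyl quantization of the restriction of $a$ to the plane $\{\xi(Z)=1,\ \xi|_\fa=\eta\}$. Consider the scalar symbols of order zero whose support lies in $\{\xi(Z)>0\}$ and meets the slice $\{\xi(Z)=1\}$ in a compact set. They vanish in all irreducible representations except the dilates of the $\pi_\eta$. Their norm closure is therefore
\[ I=C_0\big(\fa^*,\KK(L^2(\RR))\big).\]
This is the analogue for $\fg^0$ of the positive Hermite ideal in \cite{vE}. Let $e_{lk}$ be the matrix units for the basis of Hermite functions. The involution $\eps$ acts on $I$ through its action on $\fa^*$ and conjugation by the parity operator. Hence $I^\Gamma$ is the closed span of the elements
\begin{equation}\label{eq:units}
f\,e_{lk},\qquad f\in C_c(\fa^*),\quad f\circ\eps=(-1)^{l-k}f.
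\end{equation}

\begin{lemma}\label{hermite}
Every element of $I^\Gamma$ is a norm limit of symbols $p\,q^{-j}$, where $p$ is a scalar differential symbol for $\fg^0$ of order $2Nj$ with compact support in $O$.
\end{lemma}

\begin{proof}
These symbols form a vector space, since $p\,q^{-j}=(pq)\,q^{-j-1}$. Let $\mathcal E$ be its closure. Let $\mathcal C\subset\mathcal E$ be the closure of the subspace in which $p$ is a polynomial in the commuting elements $y_i,\zeta,h$. Such a $p$ commutes with $q$. So $\mathcal C$ is a commutative $C^*$-algebra, and $\mathcal E\mathcal C\subset\mathcal E$.

The algebra $\mathcal C$ is isometrically an algebra of functions on the normalized joint spectrum. This is the set of triples $(\eta,\zeta,h)\in\fa^*\times\RR^2$ with $q=1$, where $h\in\{|\zeta|,3|\zeta|,\dots\}$ if $\zeta\ne0$, and $h\ge0$ if $\zeta=0$. Let $\varphi\in C_c^\infty(O)$, and let $\mu$ be a monomial of even weight in $\zeta$ and the $y_i$. Then $\mathcal C$ contains the functions $\varphi$ and $\varphi h^N$, and also $\varphi\mu h^l$ for a suitable $l$. These functions separate each $\Gamma$-orbit in $\{h>0\}$ from all other points. By the classical Stone--Weierstrass theorem, $\mathcal C$ contains every invariant function in $C_0(\{h>0\})$. The sheet $\{h=(2k+1)\zeta>0\}$ is open, and dilation identifies it with $\fa^*$. So $fe_{kk}\in\mathcal C$ for every invariant $f\in C_c(\fa^*)$.

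Given $k$ and $l$, let $\mu=1$ if $l-k$ is even, and let $\mu$ be one of the $y_i$ of odd weight if $l-k$ is odd. Take
\[ p=\varphi\,\mu\,(X\pm\sqrt{-1}\,Y)^{|l-k|}\,h^{l'}.\]
The sign is chosen so that the $k$-th Hermite function is mapped to a multiple of the $l$-th. The exponent $l'$ is chosen so that the order is a multiple $2Nj$ of $2N$, and $\varphi=1$ below the support of $f$. Then
\[ p\,q^{-j}\cdot fe_{kk}=c\,\mu f\,e_{lk}\in\mathcal E,\]
where $c$ is a nowhere zero invariant continuous function on $\fa^*$. This gives all elements \eqref{eq:units} with $l-k$ even. An odd function $f$ vanishes on the fixed set of $\eps$, so it is a limit of odd functions supported away from that set. Such a function can be written as $\sum y_i\cdot(y_if/\sum y_{i'}^2)$, with both sums over the odd weights, and the second factors are invariant. This gives the remaining elements.
\end{proof}

\begin{theorem}\label{scalar}
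Let $O\subset M$ be an open set with two horizontal vector fields whose bracket is nowhere horizontal. Every class in the image of $K^0_\Gamma(T^*O)\to K^0(T^*M)$ is the class of a scalar Heisenberg elliptic differential operator on $M$. In particular, if $Q$ is even, then every integer is the index of such an operator.
\end{theorem}

\begin{proof}
The inclusion of $\{\xi(Z)>0\}$ in $T^*O$ induces an isomorphism in equivariant $K$-theory. Dilations identify this open set with the product of $\RR_+$ and the slice $\{\xi(Z)=1\}$. A given class is therefore represented by a smooth equivariant map from the slice to $GL(W)$ that equals $1$ outside a compact set. Here $W$ is a finite dimensional representation of $\Gamma$. Let $\alpha\in K^0(T^*O)$ be the underlying class. Corollary \ref{quantize}, applied to $\fg^0$, gives an invertible equivariant element of $1+\operatorname{End}(W)\otimes I$ with $\kappa=\alpha$.

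Both eigenspaces of the parity operator are infinite dimensional, so there is an equivariant unitary $W\otimes L^2(\RR)\to L^2(\RR)$. Conjugating by it we obtain an invertible element of $1+I^\Gamma$. It has the same class in $K_1(I)$, and hence the same $\kappa$. By Lemma \ref{hermite} we may replace it by an invertible symbol $1+p\,q^{-j}$.

Now apply Lemma \ref{stability} to the family $1+p\,q_t^{-j}$. Fix a small $t>0$, and transport the result by the isomorphism $\phi_t\colon\fg^t\to\fg|_O$, which is homotopic to the identity as a bundle automorphism. We obtain differential symbols $p'$ and $q'$ for $\fg|_O$ with the following properties. The symbol $p'$ has compact support, $q'$ is positive and invertible, and $1+p'q'^{-j}$ is invertible with $\kappa=\alpha$.

Choose $\varphi\in C_c^\infty(O)$ with $0\le\varphi\le1$ and $\varphi=1$ on the support of $p'$. The symbol $q''=\varphi q'+(1-\varphi)\Delta^N$ is positive and invertible on all of $M$, and so are its convex combinations with $\Delta^N$. Let $P$ be a scalar differential operator with symbol $q''^{\,j}+p'$. The product $(q''^{\,j}+p')\,q''^{-j}$ is $1+p'q'^{-j}$, extended by $1$ outside $O$. Hence $P$ is Heisenberg elliptic, and $\kappa(P)$ is the image of $\alpha$.

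For the last statement let $O$ be a small ball, and use the equivariant generator from the proof of Corollary \ref{parity}.
\end{proof}

On a Carnot nilmanifold with even $Q$ we can take $O=M$. The proof of Corollary \ref{dirac} then shows that scalar differential operators represent all of $K_0(M)$.

\section{The index problem for sub-Laplacians}

Following \cite{GH}, a {\em sub-Laplacian} is an operator of the form
\[ D_\gamma=\sum X_i^2+\sum\gamma_lY_l.\]
Here the $X_i$ form an orthonormal frame of $H$, the $Y_l$ form a frame of $H^2/H^1$, and the $\gamma_l$ are smooth matrix valued functions. The horizontal part is now scalar, which leaves far fewer generators than in Theorem \ref{generation}. We will see that for suitable groups they still generate a large ideal.

Fix $s\ge3$. Let $\fg$ be the graded Lie algebra with basis $X_1,X_2,W$ of degree $1$, then $T,Y_1,Y_2$ of degree $2$, then $Z$ of degree $3$, together with elements $U_{j,l}$ of degree $l$, for $j=1,2$ and $1\le l\le s$. The nonzero brackets are
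\begin{gather*}
[X_1,X_2]=T,\qquad [X_j,W]=Y_j,\qquad [X_1,Y_2]=[X_2,Y_1]=Z,\\
[X_j,U_{j,l}]=U_{j,l+1}\quad(l<s).
\end{gather*}
The Jacobi identity holds because ${\rm ad}\,X_1$ and ${\rm ad}\,X_2$ commute on the abelian ideal spanned by $W$, $Y_j$, $Z$ and $U_{j,l}$. The algebra is generated in degree one and has step $s$, and $Q=12+s(s+1)$ is even. Its structure constants are rational, so the group has a cocompact lattice. Let $M$ be the quotient. We take
\[ \Delta=-(X_1^2+X_2^2+W^2+U_{1,1}^2+U_{2,1}^2).\]

Let $\LL\subset S^\Gamma$ be the $C^\infty(M)$-module spanned by $1$ and the symbols $\Lambda^{-1}Y\Lambda^{-1}$ with $Y\in\fg_2$. Let $B$ be the $C^*$-algebra generated by $\LL$. The four factors of
\[ c=T\,Z\,U_{1,s}\,U_{2,s}\]
are central. Let $I_c\subset S$ be the ideal of those elements that vanish in every $\pi$ with $\pi(c)=0$.

\begin{lemma}\label{ideal}
The algebra $B$ contains $I_c^\Gamma$.
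\end{lemma}

\begin{proof}
We apply Lemma \ref{rich} with $B'=B+I_c^\Gamma$. Let $V\colon\HH_\pi\to\HH_{\pi'}$ be nonzero and intertwine $B$. Then $\pi$ and $\pi'$ lie over the same point. If $\pi(c)=\pi'(c)=0$ there is nothing to prove. Otherwise we may assume that $\pi(c)\ne0$, and we show that $V$ intertwines all of $S^\Gamma$.

Put $A=\Lambda^{-1}V\Lambda$ and $C=\Lambda V\Lambda^{-1}$. Then $pA=Cp$ for $p=\Delta$ and for $p\in\fg_2$. The case $p=T$ shows that $\pi'(T)\ne0$. After a positive dilation of $\pi'$ we have $\pi'(T)=\pm\pi(T)$, and so $C=\pm A$. Then $\Delta A=\pm A\Delta$. Pairing with eigenvectors, as in Lemma \ref{schur}, shows that the sign is $+$. Thus the subalgebra
\[ \mathcal R=\{p\in\UU\mid pA=Ap\}\]
contains $\Delta$ and $\fg_2$. It also has a cancellation property. If $z\in\mathcal R$ is central and $\pi(z)\ne0$, then $\pi'(z)=\pi(z)$, and so $zp\in\mathcal R$ implies $p\in\mathcal R$.

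We compute
\[ [\Delta,Y_2]=-2ZX_1,\qquad[\Delta,Y_1]=-2ZX_2,\qquad[ZX_1,Y_2]=Z^2.\]
Hence $Z^2\in\mathcal R$, and $\pi'(Z)=\pm\pi(Z)$. Replacing $\pi'$ by $\pi'\circ\eps$ changes this sign and does not affect $\Lambda$, $\fg_2$ or $S^\Gamma$. So we may assume that $Z\in\mathcal R$. By cancellation $X_1,X_2\in\mathcal R$. It follows that $U_{j,l}\in\mathcal R$ for $l\ge2$, and that $p=W^2+U_{1,1}^2+U_{2,1}^2\in\mathcal R$. From
\[ [X_1,[X_2,p]]=2Y_1Y_2+2ZW\]
we get $W\in\mathcal R$. Finally, $({\rm ad}\,X_j)^{s-1}(p-W^2)$ is the sum of $2U_{j,s}U_{j,1}$ and a polynomial in the $U_{j,l}$ with $l\ge2$. Therefore $U_{j,1}\in\mathcal R$.

We have shown that $\fg_1\subset\mathcal R$. By Lemma \ref{schur}, $A$ is a multiple of a unitary equivalence from $\pi$ to $\pi'$. So $V=\Lambda A\Lambda^{-1}=A$, and $V$ intertwines $S^\Gamma$.
\end{proof}

\begin{theorem}\label{sublap}
For every $s\ge3$ there is a closed Carnot manifold of step $s$ that carries a Heisenberg elliptic sub-Laplacian $D_\gamma$, acting on a trivial bundle, with $\operatorname{Index}D_\gamma=2$.
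\end{theorem}

\begin{proof}
Let $M$ be as above, and regard $c$ as a monomial on $T^*M$. Choose a small ball in the cosphere bundle on which $c\neq0$. It is disjoint from its image under $\eps$, because $\eps$ changes the sign of $\xi(Z)$. Let $\beta$ be a Bott generator of index $1$ on this ball, that is, a smooth map to $GL_N(\CC)$ that equals $1$ outside a compact subset. Let $a$ equal $\beta$ on the ball, $\beta\circ\eps$ on its image, and $1$ elsewhere. Extend $a$ by homogeneity. It is invariant under $\eps$, and its topological index is $1+(-1)^Q=2$.

By Corollary \ref{quantize}, for small $t>0$ the symbol $a'(\xi)=a(t\xi)$ is invertible and has the same class. The support of $a'-1$ does not meet $\{c=0\}$. So $a'-1$ is the pointwise product of $c$ with a smooth symbol of negative order. For a polynomial in the central variables, the pointwise product agrees with the product of symbols. Hence $a'\in1+M_N(I_c^\Gamma)$, and $a'\in M_N(B)$ by Lemma \ref{ideal}.

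Lemma \ref{linear} now gives an invertible matrix $b$ over $\LL$ with the same class. All bundles in its proof can be taken trivial. We have
\[ \Lambda b\Lambda=b_0\Delta+b_1,\]
where $b_0$ is a smooth matrix valued function and $b_1$ is a matrix of sections of $\fg_2\otimes\CC$. In a nontrivial character of the group, $b$ is represented by $b_0$. So $b_0$ is invertible. Then $-\Delta-b_0^{-1}b_1$ is the symbol of a Heisenberg elliptic sub-Laplacian, and its index is $2$.
\end{proof}

\vskip 6pt
\noindent{\bf Remark 1.}
Theorem \ref{sublap} does not hold on every Carnot manifold with even $Q$. Suppose that the osculating algebras consist of the strictly upper triangular $4\times4$ matrices. Goffeng and Helffer show that every Heisenberg elliptic sub-Laplacian then has index zero \cite{GH}. In this case $Q=10$ and $r=3$. By Theorem \ref{main} and Corollary \ref{parity}, general second order systems with principal part $\sum A_{ij}X_iX_j$ attain every index.

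\vskip 6pt
\noindent{\bf Remark 2.}
Some operators with nontrivial class can be written down directly. Let $H$ be an oriented distribution with growth vector $(2,3,5)$. A metric makes $H$ a complex line bundle $L$, and we write covectors as $\xi=(z,\tau,w)\in L\oplus\RR\oplus L$. Let $p(\xi)$ be self-adjoint Clifford multiplication by
\[ (z^6,\tau^3,w^2)\in L^6\oplus\RR\oplus L^2\]
on the spinor bundle of rank four. This polynomial is homogeneous of weight $6$ and pointwise invertible for $\xi\ne0$. Let $\rho>0$ be homogeneous of degree $-3$, and apply Lemma \ref{stability} to the products $\rho\,p\,\rho$ for the brackets $t[\,\cdot\,,\cdot\,]$. It shows that, for small $t>0$, the polynomial $p(t\xi)$ is the symbol of a self-adjoint Heisenberg elliptic operator of order six. On each fiber of $T^*M$ its class is $12$ times a generator. Corollary \ref{dirac} provides an operator of order four whose class is a generator on each fiber, but it does not provide a formula.

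\vskip 6pt
\noindent{\bf Remark 3.}
Our proofs give no bound for the rank of the bundles in Theorems \ref{main} and \ref{sublap}, nor for the order in Theorem \ref{scalar}. The inequality $m\ge r-1$ was used only to show that the module map $f$ in the proof of Theorem \ref{generation} is well defined. We do not know whether operators of order two realize all of $\mathcal D^0$ and $\mathcal D^1$ when $r>3$.

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R. Bott, {\em On the periodicity theorem for complex vector bundles}, Acta Math. 112 (1964), 229--247.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, {\em The index of elliptic operators. III}, Ann. of Math. 87 (1968), 546--604.

\bibitem{BvE} P. Baum and E. van Erp, {\em $K$-homology and index theory on contact manifolds}, Acta Math. 213 (2014), 1--48.

\bibitem{CEO} J. Chabert, S. Echterhoff and H. Oyono-Oyono, {\em Going-down functors, the K\"unneth formula, and the Baum--Connes conjecture}, Geom. Funct. Anal. 14 (2004), 491--528.

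\bibitem{CGGP} M. Christ, D. Geller, P. G{\l}owacki and L. Polin, {\em Pseudodifferential operators on groups with dilations}, Duke Math. J. 68 (1992), 31--65.

\bibitem{Cr} C. Cren, {\em Filtered calculus and crossed products by $\RR$-actions}, arXiv:2308.13532.

\bibitem{DH1} S. Dave and S. Haller, {\em Graded hypoellipticity of BGG sequences}, Ann. Global Anal. Geom. 62 (2022), 721--789.

\bibitem{DH2} S. Dave and S. Haller, {\em The heat asymptotics on filtered manifolds}, J. Geom. Anal. 30 (2020), 337--389.

\bibitem{Di} J. Dixmier, {\em $C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{Ew} E. Ewert, {\em Pseudodifferential operators on filtered manifolds as generalized fixed points}, J. Noncommut. Geom. 17 (2023), 333--383.

\bibitem{FF} C. Fermanian-Kammerer and V. Fischer, {\em Defect measures on graded Lie groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (2020), 207--291.

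\bibitem{FR} V. Fischer and M. Ruzhansky, {\em Quantization on nilpotent Lie groups}, Progr. Math. 314, Birkh\"auser, 2016.

\bibitem{GH} M. Goffeng and B. Helffer, {\em The index of sub-laplacians: beyond contact manifolds}, arXiv:2408.00091.

\bibitem{GK} M. Goffeng and A. Kuzmin, {\em Index theory of hypoelliptic operators on Carnot manifolds}, arXiv:2203.04717.

\bibitem{GvE} A. Gorokhovsky and E. van Erp, {\em Cyclic cohomology and the extended Heisenberg calculus of Epstein and Melrose}, arXiv:2204.11182.

\bibitem{Ha} S. Hasselmann, {\em Spectral triples on Carnot manifolds}, thesis, arXiv:1404.5494.

\bibitem{Hi} G. Higman, {\em The units of group-rings}, Proc. London Math. Soc. 46 (1940), 231--248.

\bibitem{HK} N. Higson and G. Kasparov, {\em $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001), 23--74.

\bibitem{HJL} A. Hulanicki, J.~W. Jenkins and J. Ludwig, {\em Minimum eigenvalues for positive, Rockland operators}, Proc. Amer. Math. Soc. 94 (1985), 718--720.

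\bibitem{Ka} G. Kasparov, {\em The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 571--636.

\bibitem{Ma} J. Martinet, {\em Formes de contact sur les vari\'et\'es de dimension 3}, Lecture Notes in Math. 209, Springer, 1971, 142--163.

\bibitem{Mo1} O. Mohsen, {\em Index theorem for inhomogeneous hypoelliptic differential operators}, arXiv:2001.00488.

\bibitem{Mo2} O. Mohsen, {\em On the index of maximally hypoelliptic differential operators}, arXiv:2201.13049.

\bibitem{Ni} V. Nistor, {\em An index theorem for gauge-invariant families: the case of solvable groups}, Acta Math. Hungar. 99 (2003), 155--183.

\bibitem{vE} E. van Erp, {\em An index formula for the extended Heisenberg algebra of Epstein, Melrose and Mendoza}, arXiv:1007.3532.

\bibitem{vEY} E. van Erp and R. Yuncken, {\em A groupoid approach to pseudodifferential calculi}, J. Reine Angew. Math. 756 (2019), 151--182.

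\end{thebibliography}

\end{document}
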